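\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumitem}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newcommand\eps{\varepsilon}
\newcommand\la{\lambda}
\newcommand\mfp{\mathfrak p}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Hom}{Hom}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[A short proof of a semisimplicity criterion]{A short proof of the semisimplicity criterion for algebras with a Jones basic construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
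We give a short, elementary proof of the Goodman--Wenzl semisimplicity criterion for towers of algebras with a Jones basic construction. It uses neither cellularity nor a generic ground ring, and so removes these hypotheses from the criterion.
\end{abstract}

\maketitle

\section{Introduction}

We give a short proof of the theorem of Goodman and Wenzl \cite{GW} that decides which members of a tower $A_0\subseteq A_1\subseteq\cdots$ with a Jones basic construction \cite{Jones} are semisimple. The Brauer, BMW and $q$-Brauer algebras form such towers. The ground field is arbitrary, and the proof assumes only Wedderburn's theory of finite dimensional algebras.

In such a tower, $A_{n+1}$ contains a Jones idempotent $\eps_n$, and the quotient by the ideal that it generates is denoted $Q_{n+1}$. These idempotents determine conditional expectations $A_n\to A_{n-1}$, whose composite is the Markov trace. Suppose that the trace first becomes degenerate at level $n_0$, and that the quotients first fail to be semisimple at level $n_1+1$. The criterion \cite[Theorem 3.11]{GW} is
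$$
A_n \text{ is semisimple} \iff n\le m=\min\{n_0,n_1\}.
$$

Sufficiency goes back to Wenzl \cite{W1,W2,W3}, whose method identifies the ideal generated by $\eps_n$ with the endomorphism algebra of $A_n$ over $A_{n-1}$. Exact criteria for the individual families are due to Rui and his collaborators, see for example \cite{Rui,RS1,RS2}. Andersen, Stroppel and Tubbenhauer \cite{AST} rederived the one for Brauer algebras from Jantzen's sum formula. For necessity in general, Goodman and Wenzl divide the tower by the radical of the trace and find the branching diagram of the result. They match its simple components with cell modules by means of a coherence axiom, and then compare two counts of paths, one of them made over the generic ground field.

We replace that argument by two uses of one fact: in a semisimple algebra, every element $x$ can be written as $xcx$. Applying a conditional expectation to this equation shows that semisimplicity passes down the tower, so only $A_{m+1}$ has to be excluded. If $m=n_0$ and $x\neq 0$ is in the radical of the trace on $A_m$, then $x\eps_m$ is a non-zero element with $x\eps_m A_{m+1}x\eps_m=0$, and the same fact excludes $A_{m+1}$. For sufficiency we keep Wenzl's induction, but work directly with the Jacobson radical, so that his description of the ideal is not needed.

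The axioms are given in Section \ref{sec:axioms}, and the criterion is proved in Theorems \ref{thm:sufficient} and \ref{thm:main}. Sections \ref{sec:branching} and \ref{sec:weights} are not part of that proof. They recover the accompanying results of \cite{GW} on branching diagrams and on the computation of $m$. Section \ref{sec:examples} concerns examples.

The tools themselves are familiar. Lemma \ref{lem:descent} is ring-theoretic folklore. A version that assumes a non-degenerate trace is in \cite[Lemma 3.14]{Mueger}, whereas we need it precisely when the trace is degenerate. Lemma \ref{lem:pulldown}(1) is the pull-down identity of Pimsner and Popa \cite{PP}. Axioms close to ours appear in the definitions of Markov towers \cite{CHPS} and of towers of recollement \cite{CMPX}. The use of $x\eps_m$ parallels the fact that a semisimple spherical category has no non-zero negligible morphisms, cf.\ \cite{EO}. Our contribution is to observe that these tools suffice. Involutions, cellular bases, coherence, multiplicity-freeness and generic semisimplicity all drop out of the criterion. As in \cite{GW}, the loop parameter must be invertible.

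\section{Preliminaries}

Algebras are associative and unital, and a subalgebra contains the identity. In this section they are finite dimensional over a field.

\subsection{Semisimple algebras}

The Jacobson radical $\rad C$ is the largest nilpotent ideal of $C$. The algebra $C$ is semisimple when $\rad C=0$, and $C/\rad C$ is always semisimple. Every quotient of a semisimple algebra is semisimple, and every two-sided ideal in it has an identity element. We also recall that
\begin{equation}\label{eq:regular}
C \text{ is semisimple} \iff x\in xCx \text{ for all } x\in C.
\end{equation}
Indeed, if $C$ is semisimple, then the left ideal $Cx$ is generated by an idempotent $cx$, and so $x=xcx$. Conversely, if $x=xcx$ lies in $\rad C$, then $cx$ is a nilpotent idempotent, and so $x=0$.

\subsection{Traces and conditional expectations}

A linear functional $\tau$ on $C$ is {\em non-degenerate} if the bilinear form $\tau(xy)$ is. By finite dimensionality this may be tested in either variable, whether or not $\tau$ is a trace. A {\em conditional expectation} onto a subalgebra $B$ is a $B$--$B$ bimodule map $E:C\to B$ with $E(1)=1$.

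\begin{lemma}\label{lem:descent}
If $C$ is semisimple and there is a conditional expectation $E:C\to B$, then $B$ is semisimple.
\end{lemma}

\begin{proof}
Given $x\in B$, write $x=xcx$ with $c\in C$. Then $x=E(x)=xE(c)x$, and \eqref{eq:regular} applies to $B$.
\end{proof}

\section{Towers with a Jones basic construction}

\subsection{Axioms}\label{sec:axioms}

Let $R$ be an integral domain and $\delta\in R$ a unit. Let
$R=A_0\subseteq A_1\subseteq A_2\subseteq\cdots$
be $R$-algebras, each finitely generated as an $R$-module. We assume given idempotents $\eps_n\in A_{n+1}$ such that, for all $n\ge1$:
\begin{enumerate}[label={\normalfont (A\arabic*)}]
\item\label{ax:TL} $\eps_n\eps_{n+1}\eps_n=\delta^{-2}\eps_n$ and $\eps_{n+1}\eps_n\eps_{n+1}=\delta^{-2}\eps_{n+1}$.
\item\label{ax:E} $\eps_n$ commutes with $A_{n-1}$, and $\eps_nA_n\eps_n\subseteq A_{n-1}\eps_n$.
\item\label{ax:bij} The map $x\mapsto x\eps_n$ is a bijection from $A_n$ onto $A_{n+1}\eps_n$.
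\end{enumerate}
By \ref{ax:E} and \ref{ax:bij}, the equation
\begin{equation}\label{eq:E}
\eps_nx\eps_n=E_n(x)\eps_n\qquad(x\in A_n)
\end{equation}
defines a conditional expectation $E_n:A_n\to A_{n-1}$. Put $\tr=E_1\circ\cdots\circ E_n$ on $A_n$. These functionals are compatible with the inclusions, and $\tr\circ E_n=\tr$. Finally, put
$$
J_0=J_1=0,\qquad J_{n+1}=A_{n+1}\eps_nA_{n+1}\quad(n\ge1),\qquad Q_n=A_n/J_n .
$$

\begin{remark}\label{rem:GW}
Every tower that satisfies axioms (1)--(12) of \cite[Section 3.1]{GW} is of this kind, with $\eps_n=\delta^{-1}e_n$ and with the same functional $\tr$. Conditions \ref{ax:TL}, \ref{ax:E}, \ref{ax:bij} are contained in their axioms (7), (8), (9) respectively. Their axioms (2) and (6) say that $A_0=R$, that $\eps_n$ is idempotent, and that their $Q_n$ is isomorphic to ours. Of cellularity we retain only that $A_n$ has finite rank. The remaining axioms, including the requirement that $\tr$ be a trace, play no part in the proof of the criterion.
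\end{remark}

\begin{lemma}\label{lem:basechange}
Let $R\to K$ be a homomorphism to a field. The algebras $A_n^K=A_n\otimes_RK$ form a tower over $K$ satisfying \ref{ax:TL}--\ref{ax:bij}. Its maps $E_n$ and $\tr$ and its quotients $Q_n$ are obtained from those over $R$ by extension of scalars.
\end{lemma}

\begin{proof}
By \ref{ax:TL}, $E_{n+1}(\eps_n)=\delta^{-2}$. Thus the maps $x\mapsto x$ and $x\mapsto x\eps_n$ from $A_n$ to $A_{n+1}$ have the left inverses $E_{n+1}$ and $\delta^2E_{n+1}$, and they remain injective over $K$. The other assertions follow from linearity and right exactness of the tensor product.
\end{proof}

\begin{lemma}\label{lem:pulldown}
Let $n\ge1$.
\begin{enumerate}[label={\normalfont (\arabic*)}]
\item $\eps_nA_{n+1}=\eps_nA_n$.
\item $a\mapsto a\eps_n$ is an algebra isomorphism from $A_{n-1}$ onto $\eps_nA_{n+1}\eps_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
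For $c\in A_{n+1}$ put $y=\delta^2E_{n+1}(\eps_nc)\in A_n$. By \ref{ax:TL} and \eqref{eq:E},
$$
\eps_nc\,\eps_{n+1}=\delta^2\eps_n\,\eps_{n+1}(\eps_nc)\eps_{n+1}=\eps_ny\,\eps_{n+1}.
$$
By \ref{ax:bij} we may cancel $\eps_{n+1}$, which proves (1). The map in (2) is an injective homomorphism by \ref{ax:E} and \ref{ax:bij}. It is onto because $\eps_nA_{n+1}\eps_n=\eps_nA_n\eps_n=A_{n-1}\eps_n$.
\end{proof}

\subsection{The criterion -- sufficient condition}\label{sec:sufficient}

Unless another ring is named, $(A_n)$ is from now on a tower over a field $K$ satisfying \ref{ax:TL}--\ref{ax:bij}. With the convention $\inf\emptyset=\infty$, define
\begin{align*}
n_0&=\inf\{n:\tr\text{ is degenerate on }A_n\},\\
n_1+1&=\inf\{n:Q_n\text{ is not semisimple}\},
\end{align*}
and $m=\min\{n_0,n_1\}$. Since $A_0=Q_0=K$, we have $n_0\ge1$ and $n_1\ge0$.

\begin{theorem}\label{thm:sufficient}
$A_k$ is semisimple for all $k\le m$.
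\end{theorem}

\begin{proof}
We use induction on $k$. For $k\le1$ we have $A_k=Q_k$. So let $k=n+1\le m$ with $n\ge1$, and write $N=\rad A_{n+1}$, $\eps=\eps_n$, $J=J_{n+1}$. Then $\eps N\eps$ is a nilpotent ideal of the semisimple algebra $\eps A_{n+1}\eps\cong A_{n-1}$, so it is zero.

By \ref{ax:bij}, any element of $N\eps$ has the form $x\eps$ with $x\in A_n$. For all $y\in A_n$,
$$
E_n(yx)\eps=\eps y\,(x\eps)\in\eps N\eps=0 .
$$
Hence $E_n(yx)=0$ and $\tr(yx)=0$. As $n<n_0$, this forces $x=0$. Likewise, by Lemma \ref{lem:pulldown}(1), any element of $\eps N$ is $\eps x$ with $x\in A_n$, and $E_n(xy)\eps=(\eps x)y\eps=0$ for all $y\in A_n$ forces $x=0$. Thus $N\eps=\eps N=0$, and therefore
$$
NJ=JN=0.
$$

As $n+1\le n_1$, the quotient $A_{n+1}/J$ is semisimple, so $N\subseteq J$. Choose $u\in J$ representing the identity element of the ideal $J/N$ of $A_{n+1}/N$, so that $(1-u)J\subseteq N$. Since $J$ is generated by an idempotent, $J=J^2$, and so $(1-u)J\subseteq NJ=0$. It follows that $N=uN\subseteq JN=0$.
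\end{proof}

\subsection{The criterion -- necessary and sufficient condition}

\begin{theorem}\label{thm:main}
$A_n$ is semisimple if and only if $n\le m=\min\{n_0,n_1\}$.
\end{theorem}

\begin{proof}
One direction is Theorem \ref{thm:sufficient}. Suppose that $A_n$ is semisimple for some $n>m$. By repeated use of Lemma \ref{lem:descent}, $A_{m+1}$ is semisimple. So is its quotient $Q_{m+1}$. Hence $m\ne n_1$, and $m=n_0\ge1$.

Choose $x\ne0$ in $A_m$ with $\tr(A_mx)=0$. For $y\in A_m$ and $a\in A_{m-1}$ we have $\tr(aE_m(yx))=\tr(ayx)=0$. Since $\tr$ is non-degenerate on $A_{m-1}$, we get $E_m(yx)=0$. By Lemma \ref{lem:pulldown}(1),
$$
\eps_mA_{m+1}\,x\eps_m=\eps_mA_mx\,\eps_m=E_m(A_mx)\,\eps_m=0 .
$$
Now \eqref{eq:regular} gives $x\eps_m\in x\eps_mA_{m+1}x\eps_m=0$. By \ref{ax:bij}, $x=0$, a contradiction.
\end{proof}

\begin{corollary}[{\cite[Theorem 3.11]{GW}}]\label{cor:GW}
Let $(A_n)$ and $(Q_n)$ satisfy the axioms of \cite{GW} over $R$, and let $R\to K$ be any homomorphism to a field. Define $n_0$ and $n_1$ from $(A_n^K)$ and $(Q_n^K)$. Then $A_n^K$ is semisimple exactly when $n\le\min\{n_0,n_1\}$.
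\end{corollary}

\begin{proof}
By Remark \ref{rem:GW} and Lemma \ref{lem:basechange}, Theorem \ref{thm:main} applies to $(A_n^K)$.
\end{proof}

\begin{remark}
The proof in \cite{GW} selects a level $k<n_0$ with $k\equiv n\pmod 2$, which for odd $n$ requires $n_0\ge2$. This is automatic for the three families treated there, since $A_1=K$. The argument above covers $n_0=1$ as well.
\end{remark}

\subsection{Branching diagrams}\label{sec:branching}

The sufficient condition in \cite[Theorem 3.7]{GW} comes with a description of the algebras $A_k$ for $k\le m$, which we now derive.

The {\em branching diagram} $\Gamma$ of a sequence of unital homomorphisms of split semisimple algebras has the simple modules of the $k$-th algebra as its vertices at level $k$. Its edges record multiplicities under restriction. The {\em reflected diagram} $\tilde\Gamma$ has at level $n$ the vertices $(\gamma,n)$, where $\gamma$ is a vertex of $\Gamma$ at one of the levels $n,n-2,n-4,\dots$. There are as many edges between $(\gamma,n)$ and $(\mu,n+1)$ as there are between $\gamma$ and $\mu$ in $\Gamma$.

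By \ref{ax:TL} we have $J_n\subseteq J_{n+1}$, so the inclusions of the tower induce homomorphisms $Q_n\to Q_{n+1}$.

\begin{proposition}\label{prop:branching}
Suppose that the algebras $(Q_k)_{k\le m}$ are split, with branching diagram $\Gamma$. Then the algebras $(A_k)_{k\le m}$ are split, with branching diagram $\tilde\Gamma$ up to level $m$.
\end{proposition}

\begin{proof}
Levels $0$ and $1$ are clear. Assume the claim up to level $n$, where $1\le n<m$, and write $\eps=\eps_n$. The simple $A_{n+1}$-modules killed by $\eps$ are those of $Q_{n+1}$. They have endomorphism algebra $K$, and they restrict to $Q_n$-modules as prescribed by $\Gamma$.

Since $A_{n+1}$ is semisimple, its other simple modules correspond bijectively to those of $\eps A_{n+1}\eps\cong A_{n-1}$. For a minimal idempotent $p\in A_{n-1}$, the module corresponding to $A_{n-1}p$ is $V=A_{n+1}\eps p$. Its endomorphism algebra is $K$, because $p\eps A_{n+1}\eps p\cong pA_{n-1}p\cong K$. Hence $A_{n+1}$ is split. By \ref{ax:bij}, $V=A_np\eps\cong A_np$ as an $A_n$-module. A simple $A_n$-module $W$ therefore occurs in $V$ with multiplicity
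$$
\dim\Hom_{A_n}(A_np,W)=\dim pW,
$$
which is the multiplicity of $A_{n-1}p$ in $W$. Giving $V$ the label $(\gamma,n+1)$ when $A_{n-1}p$ has the label $(\gamma,n-1)$, we obtain level $n+1$ of $\tilde\Gamma$.
\end{proof}

To put this in the terms of \cite{GW}, we use a standard fact \cite[Theorems 3.4 and 3.8]{GL}: a semisimple cellular algebra over a field is split, and its cell modules are a complete list of pairwise non-isomorphic simple modules.

\begin{remark}
In \cite{GW} the $Q_k$ are cellular over $R$, and $\Gamma$ is their branching diagram over the field of fractions $F$. As in that paper, the inclusions $Q_k\subseteq Q_{k+1}$ are understood to be the maps induced by $A_k\subseteq A_{k+1}$. By their axiom (3), the restriction of a cell module of $Q_{k+1}$ is filtered by cell modules of $Q_k$. These are free over $R$, so the filtration survives extension of scalars to $F$ and to $K$. For $k<n_1$ it therefore gives the same multiplicities of simple modules over both fields. So $(Q_k^K)_{k\le m}$ is split with branching diagram $\Gamma$ up to level $m$, and Proposition \ref{prop:branching} yields the rest of \cite[Theorem 3.7]{GW}.
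\end{remark}

\subsection{Determining $m$ from the generic weights}\label{sec:weights}

A trace on a split semisimple algebra is a linear combination $\sum\omega_\la\chi_\la$ of the irreducible characters. It is non-degenerate exactly when all the {\em weights} $\omega_\la$ are non-zero. To compute $m$ one wants to specialize the generic weights, and \cite[Section 3.4]{GW} justifies this by constructing matrix units that can be specialized. The usual technique of specializing characters, cf.\ \cite[Chapter 7]{GP}, is enough.

Let $F$ be the field of fractions of $R$. Let $\theta:R\to K$ be a homomorphism to a field, with kernel $\mfp$, and extend it to the localization $R_\mfp$.

\begin{proposition}\label{prop:weights}
Let $A$ be a cellular $R$-algebra with a trace $\tr:A\to R$. If $A^F$ and $A^K$ are semisimple, then the weights $\omega_\la$ on $A^F$ lie in $R_\mfp$, and the weights on $A^K$ are $\theta(\omega_\la)$.
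\end{proposition}

\begin{proof}
Let $\chi_\la:A\to R$ be the characters of the cell modules. They give the irreducible characters of both $A^F$ and $A^K$. Those of $A^K$ are linearly independent, so there are basis elements $a_\mu\in A$ for which the square matrix $(\chi_\la(a_\mu))$ has determinant outside $\mfp$. Cramer's rule for the system $\tr(a_\mu)=\sum_\la\omega_\la\chi_\la(a_\mu)$ shows that $\omega_\la\in R_\mfp$. Now apply $\theta$ to $\tr(a)=\sum_\la\omega_\la\chi_\la(a)$, for $a\in A$.
\end{proof}

Under the axioms of \cite{GW}, $\tr$ is a trace, and $n_0=n_1=\infty$ over $F$. By Theorem \ref{thm:sufficient}, the proposition applies to $A_n$ for all $n\le m$, where $m$ is computed over $K$. Consequently $m$ is the first level $n\le n_1$ at which a weight of $A_n^F$ lies in $\mfp R_\mfp$, and $m=n_1$ if there is no such level. Only the weights belonging to $Q_n^F$ need to be inspected. Indeed, by the proof of Proposition \ref{prop:branching}, the others are $\tr(p\eps_{n-1})=\delta^{-2}\tr(p)$, with $p$ a minimal idempotent of $A_{n-2}^F$. This is the rule of \cite[Proposition 3.15]{GW}, without its hypothesis on matrix units in $Q_n$.

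\section{Examples}\label{sec:examples}

Conditions \ref{ax:TL}--\ref{ax:bij} are checked in \cite[Section 4 and Appendix A]{GW} for the Brauer, BMW and $q$-Brauer algebras with invertible loop parameter, and $m$ is evaluated in \cite[Section 5]{GW}. The $q$-Brauer algebras are arranged there in finite towers of arbitrary length. This causes no difficulty, since our proof of the criterion for $A_n$, including the change of ground ring, involves only $A_0,\dots,A_{n+2}$.

The proof of Theorem \ref{thm:main} also exhibits an element of the Jacobson radical, since $x\eps_{n_0}$ generates a non-zero ideal of square zero in $A_{n_0+1}$.

\begin{example}
Consider the Brauer algebras $B_n$ with $\delta=1$ in characteristic zero. Here $Q_n$ is the group algebra of the symmetric group, so $n_1=\infty$. We have $B_1=K$, and $B_2$ has a basis consisting of $1$, the transposition $s_1$, and $\eps_1$, each of trace $1$. The element $x=1-s_1$ satisfies $s_1x=-x$, $\eps_1x=0$ and $\tr(x)=0$, so $n_0=2$. Thus $B_n$ is semisimple exactly for $n\le2$, and $(1-s_1)\eps_2$ is a non-zero element of $\rad B_3$.
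\end{example}

\end{document}
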